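\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\Kiss}{{\rm Kiss}}
\newcommand{\len}{{\rm len}}

\newtheorem{X}{X}[section]
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Kissing numbers of Riemannian surfaces:\\ beyond the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of homotopy classes of shortest non-contractible loops on a closed Riemannian surface. We prove that the orientable surface of every large genus $g$ carries a smooth metric with $\gg g^{8/5}$ such classes. This improves by a power of $g$ the lower bound of order $g^{3/2}$ obtained by Parlier in 2013.
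\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected surface other than the sphere, and let $m$ be a smooth Riemannian metric on $S$. A loop is \emph{essential} if it is not contractible in $S$. A \emph{systole} is an essential loop of least length, and this length is denoted by $\sys(S,m)$. The \emph{kissing number} $\Kiss(S,m)$ is the number of free homotopy classes of unoriented loops which contain a systole. We are interested in the growth of
\[
\kappa(g):=\sup_m\, \Kiss(S_g,m)\,,
\]
where $S_g$ is the closed orientable surface of genus $g$ and $m$ runs over all smooth metrics.

For hyperbolic metrics, Schmutz Schaller~\cite{Sc} found arithmetic surfaces of arbitrarily large genus with at least $g^{\frac 43-\eps}$ systoles, and Parlier~\cite{Pa} proved the upper bound $O(g^2/\log g)$. In the same paper Parlier posed the problem of estimating $\kappa(g)$. By imitating on a surface the geometry of a complete graph, whose shortest cycles are its triangles, he obtained a lower bound of order $g^{\frac 32}$. To our knowledge this exponent has not been improved since.

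Upper bounds follow from the fact that two systoles meet at most once. Systems of simple curves with this property have size $O(g^2\log g)$ by work of Greene~\cite{Gr}, and $O(g^2)$ by work of Aougab and Gaster~\cite{AG}. There exist such systems of quadratic size~\cite{MRT}, but the topological condition does not imply that the curves can be realized as systoles (see~\cite{APP} and the introduction of~\cite{Pa}).

Our main result shows that $\frac 32$ is not the true exponent.

\begin{theorem}\label{theorem main}
Let $q$ be an odd prime and let $g\geq 2q^5$. There exists a smooth Riemannian metric $m$ on $S_g$ such that
\[
\Kiss(S_g,m)=\tfrac 14 (q-1)^2q^6 .
\]
Consequently, as $g\to\infty$ through all integers,
\begin{equation}\label{eq:main}
\kappa(g)\geq \big(2^{-\frac{18}5}+o(1)\big)\,g^{\frac 85}.
\end{equation}
\end{theorem}

\begin{remark}
The classes we construct are non-zero and pairwise distinct in $H_1(S_g;\F_2)$. Hence~\eqref{eq:main} also holds for the number of homology classes of shortest non-separating loops. Theorem~\ref{theorem main} does not determine the order of $\kappa(g)$, which now lies between $g^{\frac 85}$ and $g^2$. Our metrics have variable curvature, and we make no claim about hyperbolic surfaces.
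\end{remark}

As in~\cite{Pa}, we start from a graph, transfer its geometry to a surface, and then adjust the lengths. Our second result is a criterion under which this can be done. A \emph{weighted graph} is a finite graph $\Gamma$ with a positive function $w$ on its edges, extended additively to walks. A \emph{cycle} is an embedded closed walk. Closed walks are considered up to orientation and choice of starting point.

\begin{theorem}\label{theorem main 2}
Let $(\Gamma,w)$ be a weighted graph embedded in $S$, and let $\gamma_1,\dots,\gamma_K$, with $K\geq 1$, be all of its essential cycles of least weight. Assume that
\begin{enumerate}
\item the cycles $\gamma_i$ are pairwise non-homotopic in $S$,
\item each $\gamma_i$ has a \emph{private edge}, that is an edge lying on no $\gamma_j$ with $j\neq i$.
\end{enumerate}
Then $S$ carries a smooth Riemannian metric for which the homotopy classes of systoles are exactly those of $\gamma_1,\dots,\gamma_K$.
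\end{theorem}

Let us explain informally where the difficulty lies. A simple graph with $E$ edges has $O(E^{\frac 32})$ triangles, which suggests using longer cycles. Graphs with $\gg E^2$ shortest cycles do exist, for instance the complete bipartite graphs with equal parts (see~\cite{FP} for kissing numbers of graphs). However these cycles have no private edges. If one thickens the graph and gives each cycle its own track, then the tracks cross. Making each track the unique shortest route introduces small corrections to the lengths, and these corrections break the ties.

We use pentagons, arranged so that the corrections cancel. Each pentagon carries two real parameters $x$ and $x'$. In one region, where it has a track of its own, it receives the correction $2(x'-x)^2$. In another region it receives the correction $2(x'+x)^2$. By the parallelogram identity
\begin{equation}\label{eq:parallelogram}
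2(x'-x)^2+2(x'+x)^2=4x^2+4x'^2,
\end{equation}
the total can be removed by changing the weights of single edges. For this to work, the same pair $(x,x')$ must be visible in both regions, and we ensure this by joining them through complete bipartite graphs. The many quadrilaterals so created have to be longer than the pentagons. We achieve this by using three different edge lengths, together with a graph of girth at least $8$ of the type introduced by Wenger~\cite{We}.

In~\S\ref{section:pentagons} we construct the graph, draw it on a surface, and deduce Theorem~\ref{theorem main} from Theorem~\ref{theorem main 2}. The latter is proved in~\S\ref{section:smooth} by means of Brouwer's fixed point theorem.

\section{Graphs with many shortest pentagons: Proof of Theorem~\ref{theorem main}}\label{section:pentagons}

We begin with an elementary observation. A non-contractible closed walk which is not a cycle splits at a repeated vertex into two lighter closed walks, at least one of which is non-contractible. Therefore
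\begin{equation}\label{eq:simple}
\text{every non-contractible closed walk of least weight is a cycle.}
\end{equation}
This holds whether contractibility is understood in the graph itself or in a surface containing it.

Write $q=2n+1$. The \emph{label} of a vector of $\F_q^3$ is its first coordinate, represented by an integer in $\{0,\dots,2n\}$. Put
\[
P:=\{1,\dots,n\}\times \F_q^2\,,\qquad P':=\{n+1,\dots,2n\}\times\F_q^2\,.
\]
The elements of $P\cup P'$ will be called \emph{points}. Let $U$ and $U'$ be new copies of $P$ and $P'$ respectively, with the same labels. Let $\Lambda$ be the set of the $q^4$ affine lines of $\F_q^3$ on which the first coordinate is not constant. Such a line contains exactly one vector of each label, and two points with different labels lie on exactly one line of $\Lambda$.

We define a simple weighted graph $G$ on the vertex set $P\cup P'\cup U\cup U'\cup \Lambda$. It has three types of edges.
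\begin{itemize}
\item[(A)] An edge of length $3$ joins $(a,y,z)\in U$ to $(b,y',z')\in U'$ whenever
\[
y+y'=ab\,,\qquad z+z'=ab^2\qquad\text{in }\F_q\,.
\]
\item[(B)] An edge of length $6$ joins each point to each vertex of $U\cup U'$ having the same label.
\item[(C)] An edge of length $4$ joins each point to each line of $\Lambda$ containing it.
\end{itemize}
The graph $G$ is connected. Indeed every point of $P$ is collinear with every point of $P'$, and every other vertex is adjacent to a point. Its number of edges is
\begin{equation}\label{eq:edges}
n^2q^2+2nq^4+2nq^4\leq 2q^5.
\end{equation}

By a \emph{pentagon} we mean a cycle $\pi=(p,u,u',p',\lambda)$ of $G$ with $p\in P$, $u\in U$, $u'\in U'$, $p'\in P'$ and $\lambda\in\Lambda$. Its length is $6+3+6+4+4=23$. To specify a pentagon, one chooses an edge $uu'$ of type (A), and then any two points $p,p'$ having the labels of $u,u'$ respectively. The line $\lambda$ is then determined. The number of pentagons is thus
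\begin{equation}\label{eq:pentagons}
n^2q^2\cdot q^2\cdot q^2=\tfrac 14(q-1)^2q^6.
\end{equation}

Let $G_A$ be the subgraph formed by the edges of type (A), and $G_C$ the one formed by the edges of type (C). Both are bipartite.

\begin{lemma}\label{lemma girth}
The neighbours in $G_A$ of a given vertex have pairwise distinct labels. Every cycle of $G_A$ has at least $8$ edges, and every cycle of $G_C$ has at least $6$ edges.
\end{lemma}

\begin{proof}
The equations in (A) determine a neighbour of a given vertex from its label, which proves the first assertion.

Suppose that $(u_1,u_1',\dots,u_k,u_k')$ is a cycle of $G_A$ with $k\in\{2,3\}$, $u_i\in U$ and $u_i'\in U'$. Let $a_i$ and $b_i$ be the labels of $u_i$ and $u_i'$, with indices taken modulo $k$. Since $u_i$ and $u_{i+1}$ are both adjacent to $u_i'$, we have that $u_i-u_{i+1}=(a_i-a_{i+1})(1,b_i,b_i^2)$ in $\F_q^3$. Summing over $i$ gives
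\[
\sum_{i=1}^k (a_i-a_{i+1})(1,b_i,b_i^2)=0\,.
\]
By the first assertion $a_i\neq a_{i+1}$ and $b_i\neq b_{i+1}$ for all $i$. As $k\leq 3$, the $b_i$ are pairwise distinct, so the vectors $(1,b_i,b_i^2)$ are linearly independent. This is a contradiction.

Finally $G_C$ has no cycle with $4$ edges, since two distinct points lie on at most one line.
\end{proof}

\begin{proposition}\label{prop shortest}
Every closed walk which is non-contractible in $G$ has length at least $23$, with equality exactly for the pentagons.
\end{proposition}

\begin{proof}
By~\eqref{eq:simple} it is enough to consider cycles. The edges of type (B) are precisely the edges joining $U\cup U'$ to its complement, so a cycle contains an even number of them. If it contains none, then its length is at least $\min(8\cdot 3,6\cdot 4)=24$ by Lemma~\ref{lemma girth}. If it contains four or more, then its length is at least $4\cdot 6=24$.

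Suppose now that it contains exactly two of them, say $p_1v_1$ and $p_2v_2$, where $p_1,p_2$ are points. The rest of the cycle consists of a path in $G_A$ from $v_1$ to $v_2$ with $i\geq 0$ edges, and of a path in $G_C$ from $p_1$ to $p_2$ with $2k\geq 0$ edges. Its length is
\[
12+3i+8k\,.
\]

Assume first that $p_1$ and $p_2$ have the same label. Then $v_1$ and $v_2$ lie on the same side of $G_A$, so $i$ is even, and $i\neq 2$ by Lemma~\ref{lemma girth}. Moreover $k\neq 1$, because a line of $\Lambda$ contains only one point of each label. Since $G$ is simple, we also have that $(i,k)\neq(0,0)$. Hence $i\geq 4$ or $k\geq 2$, and the length is at least $24$.

If the labels of $p_1$ and $p_2$ are different, then $i,k\geq 1$ and the length is at least $23$. Equality means that $i=k=1$, in which case the cycle is a pentagon.
\end{proof}

The next step is to thicken $G$ into a surface. Choose real numbers $x_p$, for $p\in P\cup P'$, which are linearly independent over $\Q$ and satisfy
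\begin{equation}\label{eq:heights}
a<x_p<a+\tfrac 14\,,\qquad \text{where $a$ is the label of $p$.}
\end{equation}
To each point $p$ we associate an oriented closed disc $D_p$. To the other vertices of $G$ we associate disjoint copies of the rectangles
\[
R_v:=[0,1]\times[-2q,2q]\quad (v\in U\cup U')\,,\qquad R_\lambda:=[0,2]\times[-2q,2q]\quad(\lambda\in\Lambda)\,,
\]
with their usual orientation. The second coordinate will be called the \emph{height}. We join these pieces by one band for each edge of $G$.

For an edge $uu'$ of type (A), where $u\in U$ has label $a$ and $u'\in U'$ has label $b$, put $J:=[a+b,a+b+\frac 12]$. The band is $[0,1]\times J$. Its left end is glued to $\{1\}\times J\subset R_u$ and its right end to $\{0\}\times J\subset R_{u'}$, preserving heights. By the first assertion of Lemma~\ref{lemma girth}, the intervals used on a given rectangle are pairwise disjoint.

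An edge of type (B) or (C) joins a point to a vertex which has a rectangle. We assign to such an edge a \emph{terminal} on the boundary of that rectangle, according to the following table, in which $p\in P$ and $p'\in P'$:
\[
\begin{array}{c|cccc}
\text{edge} & pu & p'u' & p'\lambda & p\lambda\\ \hline
\text{terminal} & (0,2x_p)\in R_u & (1,2x_{p'})\in R_{u'} & (0,2x_{p'})\in R_\lambda & (2,-2x_p)\in R_\lambda
\end{array}
\]
The terminals on a given rectangle are distinct, and none of them lies on a side used by bands of type (A). We attach a narrow band from the disc of the point to a small interval around the terminal, compatibly with the orientations. We also draw an arc from the centre of the disc through the band to the terminal. The bands are chosen pairwise disjoint, and the arcs meet only at centres of discs.

The result is a compact connected orientable surface $\Sigma$ with boundary. Collapsing the discs and rectangles to vertices, and the bands to edges, gives a homotopy equivalence $\rho\colon\Sigma\to G$.

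\begin{lemma}\label{lemma retract}
If $g\geq 2q^5$, then $\Sigma$ embeds in $S_g$ as a retract.
\end{lemma}

\begin{proof}
Let $\beta$ be the first Betti number of $G$, so that $\beta\leq 2q^5$ by~\eqref{eq:edges}. The Euler characteristic of $\Sigma$ is $1-\beta$, hence its double is a closed orientable surface of genus $\beta$. Add $g-\beta$ handles in the interior of the second copy of $\Sigma$. Collapsing these handles and then folding the double onto the first copy gives the retraction.
\end{proof}

We fix such an embedding. For each pentagon $\pi=(p,u,u',p',\lambda)$ we now draw a simple closed curve $\gamma_\pi$ on $\Sigma$. Write $x=x_p$ and $x'=x_{p'}$. The curve $\gamma_\pi$ is the union of the four arcs drawn for the edges $pu$, $p'u'$, $p'\lambda$, $p\lambda$ and of the following four straight segments:
\begin{itemize}
\item in $R_u$, the segment from $(0,2x)$ to $(1,x+x')$;
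\item in the band of $uu'$, the segment $[0,1]\times\{x+x'\}$, where $x+x'\in J$ by~\eqref{eq:heights};
\item in $R_{u'}$, the segment from $(0,x+x')$ to $(1,2x')$;
\item in $R_\lambda$, the segment from $(0,2x')$ to $(2,-2x)$.
\end{itemize}

Let $\Gamma\subset\Sigma$ be the union of all the curves $\gamma_\pi$. In a given rectangle, every segment runs from the left side to the right side, so two distinct segments have at most one common point. We regard $\Gamma$ as a finite embedded graph. Its vertices are the centres of the discs, the endpoints of the segments, and the intersection points of distinct segments. An edge of $\Gamma$ is \emph{inner} if it lies in one of the rectangles $R_v$, $R_\lambda$. The other edges are \emph{outer}, and each of them crosses exactly one band.

We attach to each edge of $\Gamma$ a triple $W=(w_0,w_1,w_2)\in\R^3$ by the rule
\[
W:=\begin{cases}
(3,0,0) & \text{for an outer edge in a band of type (A),}\\
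(6,0,-4x_p^2) & \text{for an outer edge in a band of type (B) at } p\in P\cup P',\\
(4,0,0) & \text{for an outer edge in a band of type (C),}\\
(0,h,k^2/h) & \text{for an inner edge with displacement $\pm(h,k)$, where $h>0$.}
\end{cases}
\]
We extend $W$ additively to walks, and we order $\R^3$ lexicographically.

\begin{proposition}\label{prop lexicographic}
Each $\gamma_\pi$ is essential in $S_g$ and satisfies $W(\gamma_\pi)=(23,4,0)$. Every other essential cycle $\gamma$ of $\Gamma$ satisfies $W(\gamma)>(23,4,0)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma retract}, a cycle $\gamma$ of $\Gamma$ is essential in $S_g$ if and only if the closed walk $\rho(\gamma)$ is non-contractible in $G$. This is the case for $\gamma_\pi$, since $\rho(\gamma_\pi)=\pi$.

Let $\gamma$ be an essential cycle. The length of the walk $\rho(\gamma)$ is $w_0(\gamma)$. By Proposition~\ref{prop shortest} we may therefore assume that $w_0(\gamma)=23$ and that this walk is a pentagon $\pi=(p,u,u',p',\lambda)$. Thus $\gamma$ has exactly five outer edges. Write $x=x_p$ and $x'=x_{p'}$, and let $z$ be the height at which $\gamma$ crosses the band of $uu'$. The inner edges of $\gamma$ form three paths:
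\[
(0,2x)\to(1,z)\ \text{ in }R_u\,,\qquad (0,z)\to(1,2x')\ \text{ in }R_{u'}\,,\qquad (0,2x')\to(2,-2x)\ \text{ in }R_\lambda\,.
\]
It follows that $w_1(\gamma)\geq 1+1+2=4$, with equality if and only if these paths traverse all of their edges from left to right. We may assume that this is so.

Denote by $(h_e,k_e)$ the displacement of $\gamma$ along an inner edge $e$. Over the first two paths taken together, we have that $\sum h_e=2$ and $\sum k_e=2x'-2x$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS1}
\sum_{e\subset \gamma\cap (R_u\cup R_{u'})}\frac{k_e^2}{h_e}\geq \frac{(2x'-2x)^2}2=2(x'-x)^2,
\end{equation}
with equality if and only if all these edges have slope $x'-x$. In the same way,
\begin{equation}\label{eq:CS2}
\sum_{e\subset \gamma\cap R_\lambda}\frac{k_e^2}{h_e}\geq 2(x'+x)^2,
\end{equation}
with equality if and only if all these edges have slope $-(x'+x)$.

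The two outer edges of type (B) contribute $-4x^2-4x'^2$ to $w_2(\gamma)$. Combining~\eqref{eq:CS1} and~\eqref{eq:CS2} with~\eqref{eq:parallelogram}, we obtain that $w_2(\gamma)\geq 0$. Equality holds if and only if $z=x+x'$ and the three paths are straight, that is if and only if $\gamma=\gamma_\pi$.
\end{proof}

It remains to check the hypotheses of Theorem~\ref{theorem main 2}.

\begin{proof}[Proof of Theorem~\ref{theorem main}]
Put $w:=w_0+\eps w_1+\eps^2w_2$. For small enough $\eps>0$ this function is positive on every edge of $\Gamma$. Since $\Gamma$ has finitely many cycles, Proposition~\ref{prop lexicographic} shows that for small enough $\eps$, the essential cycles of least weight are exactly the curves $\gamma_\pi$.

Distinct pentagons have distinct edge sets, so they define distinct non-zero classes in $H_1(G;\F_2)\simeq H_1(\Sigma;\F_2)$. By Lemma~\ref{lemma retract} this group injects into $H_1(S_g;\F_2)$. In particular the curves $\gamma_\pi$ are pairwise non-homotopic in $S_g$.

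Next, let $\pi=(p,u,u',p',\lambda)$ and consider the edge of $\gamma_\pi$ which crosses the band of $uu'$. This edge determines $u$ and $u'$. Its height $x_p+x_{p'}$ determines $p\in P$ and $p'\in P'$ by linear independence, and these two points determine $\lambda$. It is therefore a private edge of $\gamma_\pi$.

Theorem~\ref{theorem main 2} and~\eqref{eq:pentagons} now give the first assertion. For the second, let $q$ be the largest prime such that $2q^5\leq g$. The prime number theorem gives $q\sim (g/2)^{\frac 15}$, whence $\frac 14(q-1)^2q^6\sim 2^{-\frac{18}5}g^{\frac 85}$.
\end{proof}

\section{From weighted graphs to smooth metrics: Proof of Theorem~\ref{theorem main 2}}\label{section:smooth}

In this section $(\Gamma,w)$ is any weighted graph satisfying the hypotheses of Theorem~\ref{theorem main 2}. We vary the weights of the private edges, and we approximate the resulting weighted graphs by a continuous family of smooth metrics. We then find a member of this family for which the $K$ lengths are exactly equal.

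Let $\ell$ be the common weight of the cycles $\gamma_i$, let $e_i$ be a private edge of $\gamma_i$, and let $w_*$ be the least weight of an edge. Only finitely many closed walks have weight at most $\ell+1$. By~\eqref{eq:simple}, there is thus an $\eta>0$ such that every essential closed walk other than $\gamma_1,\dots,\gamma_K$ has weight at least $\ell+\eta$. Fix $0<\tau<w_*$ so small that
\[
\Big(1-\frac \tau{w_*}\Big)(\ell+\eta)\geq \ell+2\tau\,.
\]
For $t\in Q:=[-\tau,\tau]^K$, define positive weights $w^t$ by $w^t(e_i):=w(e_i)+t_i$ for $1\leq i\leq K$, and $w^t(e):=w(e)$ on the other edges. The edges $e_i$ are private and $w^t\geq(1-\tau/w_*)w$. Hence, for every essential closed walk $\omega$,
\begin{equation}\label{eq:perturbed}
w^t(\omega)=\ell+t_i\quad\text{if }\omega=\gamma_i\,,\qquad w^t(\omega)\geq \ell+2\tau\quad\text{if }\omega\notin\{\gamma_1,\dots,\gamma_K\}\,.
\end{equation}

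After an isotopy we may assume that the edges of $\Gamma$ are smooth arcs, and that $\Gamma$ has a closed regular neighbourhood $N$ of the usual form. That is, $N$ is a union of disjoint discs, one around each vertex, and of disjoint bands $B_e\simeq[0,1]\times[-1,1]$, one for each edge $e$. The bands are attached to the discs along their ends, and $B_e\cap\Gamma=[0,1]\times\{0\}\subset e$. We denote by $s$ the first coordinate on each band.

Choose a smooth function $\varphi\geq 0$ with compact support in $(0,1)$ and integral $1$. For each edge $e$, the $1$-form equal to $\varphi(s)\,\d s$ on $B_e$ and to $0$ on $N\smallsetminus B_e$ is smooth on $N$. We extend it to a smooth $1$-form $\theta_e$ on $S$. Choose also a compact neighbourhood $N_0$ of $\Gamma$ contained in the interior of $N$, and a smooth function $\psi\colon S\to[0,1]$ which vanishes on $\Gamma$ and equals $1$ outside $N_0$. Finally, fix any smooth metric $m_*$ on $S$. We take $M$ large enough and $\delta>0$ small enough that
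\begin{equation}\label{eq:constants}
M\min\big\{\sys(S,m_*),\ {\rm dist}_{m_*}(N_0,S\smallsetminus N)\big\}\geq \ell+2\tau\,,\qquad \delta\max_{1\leq i\leq K}\len_{m_*}(\gamma_i)\leq\tau\,.
\end{equation}

For $t\in Q$ we define
\[
m_t:=(\delta^2+M^2\psi)\,m_*+\sum_e w^t(e)^2\,\theta_e\otimes\theta_e\,.
\]
This is a smooth Riemannian metric on $S$. Let $L_i(t)$ be the least $m_t$-length of a loop freely homotopic to $\gamma_i$. The minimum is attained since $S$ is closed. As $t'\to t$, the bi-Lipschitz constant between $m_{t'}$ and $m_t$ tends to $1$, so each $L_i$ is continuous on $Q$.

\begin{lemma}\label{lemma lengths}
For all $t\in Q$ and $1\leq i\leq K$ we have the bounds
\begin{equation}\label{eq:lengths}
\ell+t_i\leq L_i(t)\leq \ell+t_i+\tau\,.
\end{equation}
Moreover, every essential loop which is homotopic to none of the $\gamma_i$ has $m_t$-length at least $\ell+2\tau$.
\end{lemma}

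\begin{proof}
The function $\psi$ vanishes along $\gamma_i$. The integral $\int_{\gamma_i}|\theta_e|$ equals $1$ if $e$ is an edge of $\gamma_i$, and $0$ otherwise. Thus
\[
\len_{m_t}(\gamma_i)\leq \delta\,\len_{m_*}(\gamma_i)+w^t(\gamma_i)\leq \tau+\ell+t_i\,,
\]
which is the upper bound in~\eqref{eq:lengths}.

For the lower bounds it suffices to consider a smooth essential loop $c$. Suppose first that $c$ is not contained in $N$. Then either $c$ avoids $N_0$, or it joins $N_0$ to $S\smallsetminus N$. Since $m_t\geq M^2m_*$ outside $N_0$, in both cases~\eqref{eq:constants} gives $\len_{m_t}(c)\geq \ell+2\tau$, which exceeds every $\ell+t_i$.

Suppose now that $c\subset N$. For $s\in(0,1)$, let $\nu_e(s)$ be the number of times that $c$ meets the arc $\{s\}\times[-1,1]\subset B_e$. By Sard's theorem, for almost every $s$ the loop $c$ is transverse to all these arcs. Cutting $N$ along them leaves one disc for each vertex of $\Gamma$. The successive crossings of $c$ therefore describe a closed walk $\omega_s$ in $\Gamma$ which is freely homotopic to $c$, and which traverses each edge $e$ exactly $\nu_e(s)$ times. At each point of $N$, at most one of the forms $\theta_e$ is non-zero. By the change of variables formula with multiplicities, we deduce that
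\[
\len_{m_t}(c)\geq \sum_e w^t(e)\int_c|\theta_e|=\int_0^1\varphi(s)\sum_e w^t(e)\nu_e(s)\,\d s=\int_0^1\varphi(s)\,w^t(\omega_s)\,\d s\,.
\]

If $c$ is homotopic to $\gamma_i$, then $\omega_s\neq\gamma_j$ for all $j\neq i$ by hypothesis (1), and~\eqref{eq:perturbed} gives $w^t(\omega_s)\geq \ell+t_i$. If $c$ is homotopic to none of the $\gamma_i$, then~\eqref{eq:perturbed} gives $w^t(\omega_s)\geq\ell+2\tau$. Both lower bounds follow, since $\varphi$ has integral $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main 2}]
Consider the continuous map
\[
F\colon Q\to\R^K,\qquad F(t):=\big(\ell+t_i-L_i(t)\big)_{1\leq i\leq K}\,.
\]
By~\eqref{eq:lengths}, its values lie in $[-\tau,0]^K\subset Q$. Brouwer's theorem provides $t\in Q$ such that $F(t)=t$, in other words
\[
L_1(t)=\dots=L_K(t)=\ell\,.
\]
By Lemma~\ref{lemma lengths}, every essential loop in any other homotopy class has $m_t$-length at least $\ell+2\tau$. Hence $\sys(S,m_t)=\ell$, and the homotopy classes of systoles of $m_t$ are exactly those of $\gamma_1,\dots,\gamma_K$.
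\end{proof}

\end{document}
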